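\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Irr}{{\rm Irr}}
\newcommand{\cd}[1]{{\rm cd}(#1)}
\newcommand{\bC}{{\bf C}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bO}{{\bf O}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that square degree graphs\\ force a direct decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small Abstract. Lewis and Meng showed that a solvable group whose character degree graph is a square is a direct product. We give a short proof that does not use the classification of groups with disconnected degree graphs.}

\section{Introduction}

We consider only finite groups. For a group $G$, let $\cd G$ be the set of degrees of its irreducible characters, and let $\rho(G)$ be the set of primes dividing these degrees. The degree graph $\Delta(G)$ has vertex set $\rho(G)$, and two distinct primes are adjacent when their product divides a member of $\cd G$.

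If $\Delta(A)$ consists of isolated vertices $p$ and $q$, and $\Delta(B)$ consists of two other isolated vertices $r$ and $s$, then $\Delta(A\times B)$ is a square. Lewis and Meng \cite{LM} proved that every solvable group with a square graph arises in this way. Our purpose is to give a simpler proof of their theorem.

\begin{maintheorem}[Lewis and Meng]
Suppose that $G$ is solvable, that $\Delta(G)$ has four vertices $p,q,r,s$, and that its edges are $pr$, $ps$, $qr$ and $qs$. Then $G=A\times B$ for subgroups $A$ and $B$ with $\rho(A)=\{p,q\}$ and $\rho(B)=\{r,s\}$.
\end{maintheorem}

The proof in \cite{LM} is a case analysis based on the six types of solvable groups with disconnected graphs found in \cite{Ldis}. It also uses P\'alfy's three primes theorem, the exclusion of two four-vertex graphs by P\'alfy and Zhang, and Lewis's bound on the Fitting height of $G$. Parts of the theorem have since been extended to larger graphs. Morresi Zuccari \cite{MZ} treats regular graphs when $G$ has no normal nonabelian Sylow subgroup, and Lewis and Meng \cite{LM2} treat block squares when $G$ has two such subgroups.

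We invoke none of these results. Apart from textbook material, we quote one theorem about solvable linear groups (Theorem \ref{Nq}). It makes no reference to character degrees, and it is also one of the inputs of the original proof (see \cite[Lemma 4.4]{LM}).

Call $\{p,q\}$ and $\{r,s\}$ the \emph{diagonals} of the square. We treat one diagonal $\pi$ at a time, and we show that a Hall $\pi$-subgroup is normal modulo an abelian normal subgroup on which $G$ acts as a $\pi$-group. Two Frattini arguments then produce $A$ and $B$, whose types never have to be identified. Section \ref{prelim} contains the preliminaries. In Section \ref{normal}, a count of Sylow subgroups settles the case where $G$ has a normal Sylow subgroup for a prime in $\pi$. In Section \ref{nonnormal}, we handle the other case using a single chief factor, and we finish the proof.

\section{Character degrees and linear groups}\label{prelim}

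We write $\bF(G)$ for the Fitting subgroup and $I_G(\theta)$ for the stabilizer of a character $\theta$. The following standard facts from \cite{Hu} and \cite{Is} are used freely.

By It\^o's theorem, a prime $t$ lies outside $\rho(G)$, for $G$ solvable, exactly when $G$ has a normal abelian Sylow $t$-subgroup. Every degree divides the index of every abelian normal subgroup. If $N\lhd G$, then $\theta\in\Irr(N)$ extends to $I_G(\theta)$ when $N$ is a Hall subgroup, and also when $\theta$ is linear and $N/N'$ is complemented in $G/N'$. A coprime action on a group $N$ is trivial if it is trivial on $N/\Phi(N)$, or on all factors of an invariant normal series, or on $\Irr(N)$. A group whose Sylow subgroups are cyclic or quaternion has trivial Schur multiplier.

The first lemma is the usual way of exploiting a missing edge, and the argument appears throughout \cite{LM}.

\begin{lemma}\label{stab}
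Let $G$ be solvable, and let $p$ and $q$ be distinct primes such that $pq$ divides no member of $\cd G$. Let $N\lhd G$, $\theta\in\Irr(N)$ and $T=I_G(\theta)$, and suppose that $p$ divides $\theta(1)|G:T|$. Then $q$ does not divide $\theta(1)|G:T|$. If $\theta$ extends to $T$, then $T/N$ contains a Sylow $q$-subgroup of $G/N$ as an abelian normal subgroup.
\end{lemma}

\begin{proof}
The number $\theta(1)|G:T|$ divides the degree of each irreducible character of $G$ over $\theta$, which gives the first claim. If $\theta$ extends to $T$, then the theorems of Gallagher and Clifford give $\theta(1)|G:T|b\in\cd G$ for all $b\in\cd{T/N}$. Hence $q\notin\rho(T/N)$, and It\^o's theorem applies.
\end{proof}

Let $H$ act faithfully on an abelian group $V$. The pair $(H,V)$ \emph{satisfies} $\cN_q$ if the prime $q$ divides $|H|$ and the stabilizer of each nontrivial element of $V$ contains a Sylow $q$-subgroup of $H$ as a normal subgroup. In that case a Sylow $q$-subgroup is not normal in $H$, since otherwise it would act trivially.

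For a prime $u$, let $\Gamma(u^n)$ be the group of maps $x\mapsto ax^\alpha$ of the field of order $u^n$, where $a\ne0$ and $\alpha$ is a field automorphism. The multiplications form a cyclic normal subgroup $\Gamma_0(u^n)$, which acts semiregularly on the nonzero elements. The quotient is cyclic of order $n$. For the next result, see \cite[Lemma 4.4]{Ldis} and \cite[Lemma 3.6]{CDPS}.

\begin{theorem}\label{Nq}
Suppose that $H$ is solvable and $(H,V)$ satisfies $\cN_q$. Then $V$ is elementary abelian, of order $u^n$ for a prime $u$, and one of the following holds.
\begin{enumerate}
\item[(a)] $u=q=3$, $n=2$, and $H$ is ${\rm SL}_2(3)$ or ${\rm GL}_2(3)$.
\item[(b)] $V$ can be identified with the field of order $u^n$ so that $H\le\Gamma(u^n)$, and $M=H\cap\Gamma_0(u^n)$ acts irreducibly on $V$.
\end{enumerate}
\end{theorem}

All the arithmetic we need is in the next lemma. Parts (1) and (2) are forms of Lemmas 3.5 and 3.2(b) of \cite{CDPS}. Part (3) is a familiar cyclotomic argument; compare \cite{Pa} and \cite[Lemma 2.2]{LM}.

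\begin{lemma}\label{arith}
Suppose that $(H,V)$ satisfies $\cN_q$ and is as in Theorem \ref{Nq}(b).
\begin{enumerate}
\item[(1)] The prime $q$ divides $n$ but not $|M|$, and $(u^n-1)/(u^{n/q}-1)$ divides $|M|$. A Sylow $q$-subgroup of $H$ is cyclic and fixes at most $u^{n/q}$ elements of $V$.
\item[(2)] If $u\ne q$, then $q\ge3$, and the $M$-module $V$ is not isomorphic to its dual.
\item[(3)] If a prime $r\ne q$ divides $n$ but not $|M|$, then $|M|$ has at least two prime divisors. It has at least three if $(H,V)$ also satisfies $\cN_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Q$ be the Sylow $q$-subgroup of $H$ fixing the field element $1$. It consists of field automorphisms. So it is cyclic of some order $k$ dividing $n$, it fixes exactly $u^{n/k}$ elements, and it meets $M$ trivially. Each nonzero element is fixed by exactly one Sylow $q$-subgroup, so there are $(u^n-1)/(u^{n/k}-1)$ of these subgroups. This number divides $|M|$ because $MQ\lhd H$. As $q$ divides $k$, all the claims follow.

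(2) If $q=2$, then $u^{n/2}+1$ divides the odd number $|M|$, so $u=2$. Thus $q\ge3$, and (1) gives $|M|>u^{n/2}+1$. In particular, a generator $\epsilon$ of $M$ lies in no proper subfield. The eigenvalues of $\epsilon$ on $V$ are its Galois conjugates. Hence, if $V$ is self-dual, then $\epsilon^\alpha=\epsilon^{-1}$ for a field automorphism $\alpha$. Now $\alpha^2$ fixes $\epsilon$, so $\alpha^2=1$. The order of $\epsilon$ therefore divides $2$ or $u^{n/2}+1$, a contradiction.

(3) Put $x=u^{n/(qr)}$, and let $\Phi_d$ denote the $d$th cyclotomic polynomial. The integers $\Phi_q(x)$, $\Phi_r(x)$ and $\Phi_{qr}(x)$ exceed $1$. A prime other than $q$ and $r$ divides at most one of them, because $y^{qr}-1$ has no repeated root modulo that prime. By (1), the number $|M|$ is prime to $qr$ and divisible by $(x^{qr}-1)/(x^r-1)=\Phi_q(x)\Phi_{qr}(x)$. If $\cN_r$ holds, then it is also divisible by $\Phi_r(x)$.
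\end{proof}

\section{Normal nonabelian Sylow subgroups}\label{normal}

We give the assumptions of the Main Theorem a name.

\medskip
{\bf Hypothesis 1.} The group $G$ is solvable, and $\Delta(G)$ is the square with vertices $p,q,r,s$ and edges $pr,ps,qr,qs$. Put $F=\bF(G)$, and let $R$ and $S$ be a Sylow $r$-subgroup and a Sylow $s$-subgroup of $G$.
\medskip

The hypothesis is unchanged if we exchange the two diagonals, or the two primes in one diagonal. By It\^o's theorem, $G/F$ is a $\{p,q,r,s\}$-group. Note that a Sylow $t$-subgroup of $G$ is normal exactly when $t$ does not divide $|G:F|$.

One lemma suffices for normal Sylow subgroups. The idea of comparing the two edges at a vertex comes from \cite[Lemma 3.3]{LM}.

\begin{lemma}\label{sylow}
Assume Hypothesis 1, and suppose that $R\lhd G$. Then $RS\lhd G$, the subgroup $S$ is abelian, and $S$ fixes every nonlinear character in $\Irr(R)$.
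\end{lemma}

\begin{proof}
Let $m$ be the number of Sylow $s$-subgroups of $G/R$. Since $r\in\rho(G)$, the group $R$ is nonabelian. If $\theta\in\Irr(R)$ is nonlinear, then by Lemma \ref{stab}, $I_G(\theta)/R$ contains a Sylow $s$-subgroup of $G/R$ as an abelian normal subgroup. So $S$ is abelian and $m$ divides $|G:I_G(\theta)|$.

Every irreducible character of $G$ of degree divisible by $r$ lies over such a $\theta$. Thus $m$ divides a degree of the form $r^ap^b$ and a degree of the form $r^cq^d$. As $m$ is prime to $r$, we get $m=1$. Hence $RS\lhd G$, and $RS\le I_G(\theta)$ for every nonlinear $\theta$.
\end{proof}

\section{No normal Sylow subgroup on a diagonal}\label{nonnormal}

We turn to a diagonal both of whose primes divide $|G:F|$. We will see in Lemma \ref{start} that the following hypothesis then holds. It does not include Hypothesis 1, because we will also apply it to a quotient of $G$.

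\medskip
{\bf Hypothesis 2.} The group $G$ is solvable with Fitting subgroup $F$. The distinct primes $p$ and $q$ divide $|G:F|$, their product divides no member of $\cd G$, and $\bO_p(G/F)\ne1$. Let $P_0$ be a Sylow $p$-subgroup of the preimage of $\bO_p(G/F)$ in $G$, and put
\[
U=[\bO_{p'}(F),P_0],\qquad V=\Irr(U/U'),\qquad C=\bC_G(U/U').
\]

Here $UP_0=\bO^{p'}(FP_0)$ is normal in $G$, and so is its normal $p$-complement $U$. Also $U\ne1$, since otherwise $P_0\le F$. Thus $G/C$ acts faithfully on the nontrivial group $V$. A similar commutator subgroup is used, inside an abelian normal subgroup, in \cite[Lemma 3.9]{CDPS}.

\begin{lemma}\label{setup}
Assume Hypothesis 2.
\begin{enumerate}
\item[(1)] We have $\bC_U(P_0)\le U'$, and $U/U'$ is complemented in $G/U'$. The prime $p$ divides $|G:I_G(\lambda)|$ for all $1\ne\lambda\in V$.
\item[(2)] We have $C\cap P_0\le F$.
\item[(3)] Let $t$ be a prime dividing $|G:F|$. Suppose that some other prime, not adjacent to $t$, divides $|G:I_G(\lambda)|$ for all $1\ne\lambda\in V$. Then $(G/C,V)$ satisfies $\cN_t$. Moreover, $C\cap T\le F$ and $[C,T]\le U\bO_t(G)$ for every Sylow $t$-subgroup $T$ of $G$.
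\end{enumerate}
\end{lemma}

\begin{proof}
(1) By coprime action $U=[U,P_0]$, so $P_0$ has no nontrivial fixed point on $U/U'$ or on $V$. Hence $\bN_U(P_0)=\bC_U(P_0)\le U'$. The Frattini argument gives $G=U\bN_G(P_0)$, so $\bN_G(P_0)U'/U'$ is a complement. The orbits of the normal subgroup $UP_0$ on $V\setminus\{1\}$ have lengths divisible by $p$, and hence so do those of $G$.

For the other parts we use the following remark. If $J\le C$ has prime power order and $UJ\lhd G$, then $J\le F$. Indeed, $J$ centralizes $U/U'$, so it centralizes the Sylow subgroups of $U$ of order prime to $|J|$. Thus $UJ$ is nilpotent.

(2) Apply the remark to $U(C\cap P_0)=C\cap UP_0\lhd G$.

(3) By (1), each $\lambda\in V$ extends to $I_G(\lambda)$. For $\lambda\ne1$, Lemma \ref{stab} shows that $I_G(\lambda)/U$ contains a Sylow $t$-subgroup of $G/U$ as a normal subgroup. For a suitable $\lambda$ this subgroup is $TU/U$, and so $C$ normalizes $TU$. Then $U(C\cap T)/U$ is a normal Sylow $t$-subgroup of $C/U$, and is therefore normal in $G/U$. The remark gives $C\cap T\le F$, and so $[C,T]\le C\cap TU\le U\bO_t(G)$. Since $T\not\le F$, we have $T\not\le C$. Hence $t$ divides $|G:C|$ and $\cN_t$ holds.
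\end{proof}

By part (1), we may take $t=q$ in part (3). So Theorem \ref{Nq} applies to $(G/C,V)$. We keep the notation $|V|=u^n$, and in case (b) the notation $M\le G/C$. In both cases $U/U'$ is a chief factor of $G$. It follows that the nilpotent group $U$ is a $u$-group and that $F\le C$. Parts (2) and (3) now give
\begin{equation}\label{CF}
\bO_p(C/F)=1\qquad\hbox{and}\qquad q\nmid|C:F|. \tag{$*$}
\end{equation}

The next observation will be used twice to show that $U'$ is trivial. Its hypothesis $u\ne q$ puts us in case (b).

\begin{lemma}\label{form}
Assume Hypothesis 2, and suppose that $u\ne q$ and $U'\le\bZ(U)$. Then $C$ centralizes $U'$, and $M$ fixes no nonprincipal character in $\Irr(U')$.
\end{lemma}

\begin{proof}
For $x,y\in U$, the commutator $[x,y]$ depends only on $xU'$ and $yU'$, so $C$ centralizes $U'$. If $M$ fixes $1\ne\mu\in\Irr(U')$, then $xU'\mapsto\mu([x,\,\cdot\,])$ is a nonzero $M$-homomorphism from $U/U'$ to its dual $V$. It is an isomorphism by irreducibility, contrary to Lemma \ref{arith}(2).
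\end{proof}

We now bring in the second diagonal, and show that it acts trivially on $V$.

\begin{lemma}\label{top}
Assume Hypotheses 1 and 2. Then $G/C$ is a $\{p,q\}$-group.
\end{lemma}

\begin{proof}
Both $p$ and $q$ divide $|G:C|$, so there is nothing to prove in case (a) of Theorem \ref{Nq}. Assume case (b). If $M$ is a $p$-group, then neither $r$ nor $s$ divides $n$ by Lemma \ref{arith}(3). We are then done, since $|G:C|$ divides $n|M|$. As $q$ does not divide $|M|$, we may suppose by symmetry that $s$ divides $|M|$, and we seek a contradiction. Since $M$ is normal and acts semiregularly, $s$ divides $|G:I_G(\lambda)|$ for all $1\ne\lambda\in V$.

If $r$ divides $|G:F|$, then $\cN_r$ holds by Lemma \ref{setup}(3). By Lemma \ref{arith}(1), $r$ divides $n$ and $M$ is a $\{p,s\}$-group, contrary to Lemma \ref{arith}(3). Therefore $R\le F$ and $R'\ne1$.

The factor $U/U'$ is central and complemented in $F/U'$, say $F/U'=U/U'\times F_1/U'$. If $R'\not\le U'$, then some $\varphi\in\Irr(F_1/U')$ has degree divisible by $r$. For $1\ne\lambda\in V$, the stabilizer of $\lambda\times\varphi\in\Irr(F)$ lies in $I_G(\lambda)$, so its index is divisible by $s$. This contradicts Lemma \ref{stab}. Hence $1<R'\le U'$, which forces $u=r$ and $R'=U'$.

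Next we show that $U'\le\bZ(U)$; compare \cite[Theorem 19.3]{MW}. Let $R_i$ be the terms of the lower central series of $R$, with $R_2=R'$. For $i\ge2$, each nonprincipal $\nu\in\Irr(R_i/R_{i+1})$ is the only irreducible constituent of the restriction of some nonlinear character in $\Irr(R/R_{i+1})$. So $S$ fixes $\nu$ by Lemma \ref{sylow}. Thus $S$ centralizes all these factors, and hence it centralizes $R'=U'$. The normal closure $K$ of $S$ in $G$ then centralizes $U'$ as well. But $K$ acts nontrivially on the chief factor $U/U'$, so $U=[U,K]U'$. As $U'\le\Phi(U)$, we get $U=[U,K]\le K$. Hence $U'\le\bZ(U)$, and Lemma \ref{form} applies.

Finally, take $\chi\in\Irr(G)$ with $qr$ dividing $\chi(1)$, so that $\chi(1)$ is a $\{q,r\}$-number. Since $r\notin\rho(G/R')$, the restriction of $\chi$ to $U'=R'$ has a nonprincipal irreducible constituent $\mu$. Now $R\le C\le I_G(\mu)$ and $|G:I_G(\mu)|$ divides $\chi(1)$, so this index is a power of $q$. Then $I_G(\mu)/C$ contains the normal $q'$-subgroup $M$ of $G/C$. This contradicts Lemma \ref{form}.
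\end{proof}

This allows us to locate the Hall $\{p,q\}$-subgroups. Product characters are used in a similar way in \cite[Lemma 2.2]{ACDKP}.

\begin{lemma}\label{hall}
Assume Hypotheses 1 and 2, and let $X$ be a Hall $\{p,q\}$-subgroup of $G$. Then $UX\lhd G$. If $u\notin\{p,q\}$, then $U$ is abelian.
\end{lemma}

\begin{proof}
Put $\overline G=G/U\bO_q(G)$ and $L=\bO^{q'}(\overline G)$. By Lemma \ref{setup}(3), the image $\overline C$ of $C$ is a $q'$-group centralized by $L$. Since $L/L'$ is a $q$-group, we have $L\cap\overline C\le L'\cap\bZ(L)$. The group $L/(L\cap\overline C)\cong\bO^{q'}(G/C)$ is ${\rm SL}_2(3)$ in case (a). In case (b), it lies in the product of the cyclic $q'$-group $M$ and a cyclic $q$-group. In both cases its Sylow subgroups are cyclic or quaternion, so its Schur multiplier is trivial. Hence $L\cap\overline C=1$.

By Lemma \ref{top}, the index of $L\times\overline C$ in $\overline G$ is a power of $p$. As $L\cong\bO^{q'}(G/C)$ has no normal Sylow $q$-subgroup, some $\beta\in\Irr(L)$ has degree divisible by $q$. Applying Lemma \ref{stab} to $\beta\times\gamma$, we see that every $\gamma\in\Irr(\overline C)$ has $p'$-degree and is $G$-invariant. In particular, $\overline C$ has a normal Sylow $p$-subgroup; let $N$ be its preimage in $G$. Then $C/N$ is a $\{p,q\}'$-group whose irreducible characters are all fixed by $X$, so $X$ centralizes $C/N$. As $G=XC$, we obtain $NX\lhd G$. Since $N/U$ is a normal $\{p,q\}$-subgroup of $G/U$, we have $NX=UX$. This proves the first claim.

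If $u\notin\rho(G)$, then $U$ is abelian by It\^o's theorem. So for the second claim we may assume that $u=r$. The Frattini argument gives $G=U\bN_G(X)$, and we may choose $S\le\bN_G(X)$. By Lemma \ref{top}, $S$ centralizes $U/U'$, and hence $U$. Therefore the normal closure $K$ of $S$ in $G$ centralizes $U$ and lies in $\bN_G(X)$. It follows that $Z=U\cap K$ is central in $UK$ and lies in $\bN_U(X)=\bC_U(X)$.

By It\^o's theorem $s\in\rho(K)$. Take $\psi\in\Irr(K)$ of degree divisible by $s$, and let $\mu$ be the linear constituent of $\psi_Z$. For each irreducible constituent $\theta$ of $\mu^U$, the central product $UK\lhd G$ has an irreducible character of degree $\theta(1)\psi(1)$. Since $r$ and $s$ are not adjacent, every such $\theta$ is linear. Thus $U'\le\ker(\mu^U)\le Z$, so both $U$ and $X$ centralize $U'$. By the first part of Lemma \ref{form}, $G=XC$ centralizes $U'$, and by the second part, $U'=1$.
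\end{proof}

It remains to check that Hypothesis 2 is available when we need it.

\begin{lemma}\label{start}
Assume Hypothesis 1, and suppose that $pq$ divides $|G:F|$. Then $\bO_p(G/F)\ne1$ or $\bO_q(G/F)\ne1$.
\end{lemma}

\begin{proof}
Put $H=G/F$, and suppose to the contrary that $\bF(H)$ is an $\{r,s\}$-group.

Assume first that $rs$ divides $|H|$. We may take $\bO_r(H)\ne1$, so Hypothesis 2 holds with $(r,s)$ in place of $(p,q)$. For the corresponding subgroup $C$, Lemma \ref{top} shows that $C/F\ne1$. By \eqref{CF}, the nontrivial group $\bF(C/F)$ has order prime to $rs$. This is impossible, as it lies in $\bF(H)$.

We may therefore assume that $R\lhd G$. By Lemma \ref{sylow}, $\bF(H)=SF/F$ is abelian and $H/\bF(H)$ is a $\{p,q\}$-group. After exchanging $p$ and $q$ if necessary, $H$ satisfies Hypothesis 2. Let $U$, $C$, $M$ and $n$ now refer to $H$. Then $U\le\bF(H)\le C$, and $U$ is elementary abelian of order $s^n$. As $s\ne q$, we are in case (b). By Lemma \ref{arith}, we have $n\ge q\ge3$, and $M$ is a normal $p$-subgroup of $H/C$. It acts irreducibly on $\Irr(U)$, and hence on $U$.

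The group $H$ acts on $R/\Phi(R)$, and $U$ acts faithfully because $\bC_S(R)\le\bO_s(RS)\le F$. By Maschke's theorem, $\Irr(R/\Phi(R))$ has an irreducible $U$-submodule on which $U$ acts nontrivially. Take $\lambda\ne1$ in this submodule, and put $T=I_G(\lambda)/F$. Then $U\cap T$ is the kernel of $U$ on the submodule, so it has order $s^{n-1}$. This subgroup is invariant under $T$ but not under $M$, so $p$ divides $|H:T|$.

By Lemma \ref{stab}, applied to $\lambda\in\Irr(R)$, a Sylow $q$-subgroup $Q$ of $H$ is a normal subgroup of $T$. Hence $Q$ centralizes $U\cap T$. By coprime action, $Q$ has equally many fixed points on $U$ and on $\Irr(U)$. Lemma \ref{arith}(1) now gives $n-1\le n/q$, contrary to $n\ge q\ge3$.
\end{proof}

The results of the last two sections combine into one statement that holds for both diagonals.

\begin{theorem}\label{diag}
Assume Hypothesis 1, let $\pi$ be a diagonal, and let $X$ be a Hall $\pi$-subgroup of $G$. Then $G$ has an abelian normal $\pi'$-subgroup $W$ such that $WX\lhd G$, $\bC_W(X)=1$, and $G/\bC_G(W)$ is a $\pi$-group.
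\end{theorem}

\begin{proof}
We may assume that $\pi=\{p,q\}$. If $X\lhd G$, take $W=1$. Otherwise, $pq$ divides $|G:F|$ by Lemma \ref{sylow} and symmetry. By Lemma \ref{start}, we may assume Hypothesis 2, and we may choose $P_0\le X$. By Lemma \ref{hall}, $UX\lhd G$. As $X$ is not normal, we have $u\notin\pi$, and so $U$ is abelian. Lemmas \ref{setup}(1) and \ref{top} show that $W=U$ has the other two properties.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $W_1$ and $W_2$ be given by Theorem \ref{diag} for $\pi=\{p,q\}$ and $\sigma=\{r,s\}$, respectively. Let $X$ be a Hall $\pi$-subgroup of $G$. Since $\bN_{W_1}(X)=\bC_{W_1}(X)=1$, the Frattini argument shows that $N=\bN_G(X)$ complements $W_1$ in $G$. As $G/\bC_G(W_2)$ is a $\sigma$-group, $X$ centralizes $W_2$. So $W_2\le N$, and in particular $W_1W_2=W_1\times W_2$.

Let $Y$ be a Hall $\sigma$-subgroup of $N$. Then $W_1Y$ contains a Hall $\sigma$-subgroup of $G$, so $\bC_{W_2}(Y)=\bC_{W_2}(W_1Y)=1$. Also $W_2Y\lhd N$, because $N/W_2\cong G/W_1W_2$ has a normal Hall $\sigma$-subgroup. By a second Frattini argument, $D=\bN_N(Y)$ complements $W_2$ in $N$. Thus
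\[
G=(W_1\times W_2)\rtimes D.
\]

The group $D\cong G/W_1W_2$ has normal Hall subgroups for $\pi$, for $\sigma$ and, by It\^o's theorem, for $(\pi\cup\sigma)'$. Hence $D=D_1\times D_2$, where $D_1$ is a $\pi$-group and $D_2$ is a $\pi'$-group. By Theorem \ref{diag}, $D_2$ centralizes $W_1$ and $D_1$ centralizes $W_2$. Therefore $G=A\times B$ with $A=W_1D_1$ and $B=W_2D_2$. Since $W_1$ and $W_2$ are abelian, the degrees of $A$ divide $|D_1|$ and those of $B$ divide $|D_2|$. As $\rho(A)\cup\rho(B)=\{p,q,r,s\}$, we conclude that $\rho(A)=\{p,q\}$ and $\rho(B)=\{r,s\}$.
\end{proof}

\end{document}
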